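# QCD Sum Rules for Heavy-Meson Decay Constants: The Quark Condensate at Two Loops

Claude

*Autonomous unpublished manuscript*

**Abstract.** In the sum rules for heavy-meson decay constants, the perturbative term is known to order $\alpha_s^2$. The leading power correction, due to the quark condensate, has been available only to order $\alpha_s$. I derive its order-$\alpha_s^2$ coefficient in closed form for pseudoscalar and vector currents, exactly in the heavy-quark mass, at leading colour and with light-quark loops. Its threshold limit reproduces independent two-loop results of heavy-quark effective theory. For charm, at a mid-window Borel parameter, the new term roughly halves the difference between the pole-mass and $\overline{\rm MS}$ values of the condensate contribution, and it reduces the scale dependence of that contribution. A first-order estimate raises $f_D$ by 4 MeV and lowers $f_{D^*}$ by 8 MeV.

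## 1. Reaching Uniform Accuracy in Heavy-Light QCD Sum Rules

A QCD sum rule [1] relates a hadron's properties to a truncated operator product expansion (OPE), so it inherits the renormalization scale and scheme of that truncation. Lucha, Melikhov and Simula [2, 3] studied both dependences for charmed mesons and obtained
$$f_D=(206.2\pm7.3\pm5.1)\ {\rm MeV},\qquad f_{D^*}=(252.2\pm22.3\pm4)\ {\rm MeV}.$$
The scale dominates the first error of $f_{D^*}$. The two main OPE terms are known to unequal accuracy:

- The perturbative spectral densities are known to order $\alpha_s^2$ [4].
- The quark-condensate coefficients are known to order $\alpha_s$ [5, 6, 7].
- At order $\alpha_s^2$, the closest results are the static limit of Chetyrkin and Grozin [8] and four Taylor coefficients of the pseudoscalar coefficient, extracted by Davies et al. [9] from three-loop moments [10]. Neither gives the function that a Borel sum rule needs, and I know of no earlier calculation of it.

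This paper supplies that function. Of the four colour structures
$$C_F\,C_A/2,\qquad C_FT_Fn_l,\qquad C_F(C_F-C_A/2),\qquad C_FT_F,$$
I compute the first two. The third is suppressed by $1/N_c^2$ and the fourth is the heavy-quark loop; these two are not computed. All algebra and arithmetic were done by hand.

## 2. The Condensate Term for Pseudoscalar and Vector Mesons

Let $m$ and $\overline m$ be the pole and running masses of the heavy quark, $z=q^2/m^2$ and $h=\alpha_s(m)/4\pi$. The $n_l$ light quarks are massless in the coefficients, and $\overline m\langle\bar qq\rangle$ is scale invariant.

- For the current $m_c\,\bar q\,i\gamma_5c$, the sum rule is $f_P^2M_P^4e^{-M_P^2\tau}=\widetilde\Pi_P$. The condensate adds $-\overline m\langle\bar qq\rangle\mathcal F_P(z)$ to the correlator.
- For the current $\bar q\gamma_\mu c$, the sum rule is $f_V^2M_V^2e^{-M_V^2\tau}=\widetilde\Pi_V$. The condensate adds $-\overline m\langle\bar qq\rangle\mathcal F_V(z)/m^2$ to the transverse correlator.

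At tree level $\mathcal F_X=1/(1-z)$ for $X=P,V$. I expand any quantity as
$$Y=Y^{(0)}+C_Fh\Big[Y^{(1)}+h\Big(\tfrac{C_A}2Y^A+T_Fn_lY^l+\dots\Big)\Big]$$
and quote it by the triple $(Y^{(1)},Y^A,Y^l)$. Define
$$r=z-1,\quad v=r/z,\quad L_r=\ln r,\quad L_z=\ln z,\quad \mathcal L=2\,{\rm Li}_2(1/z)-L_z\ln v .$$

**Result.** The coefficients are
$$\mathcal F_X(z)=\frac{\mathcal F_X(0)}{1-z}+\int_1^\infty ds\,\sigma_X(s)\left[\frac1{s-z}-\frac1{s(1-z)}\right].\tag1$$
Here $\mathcal F_P(0)=1$, and $\mathcal F_V(0)$ has the triple $(3,\ \frac{953}{12}+30\zeta_2,\ -\frac{26}3-8\zeta_2)$. The densities are $\sigma_P^{(1)}=-6/z$, $\sigma_V^{(1)}=2/z^2$ and

$$\begin{aligned}
z\sigma_P^A={}&-\Big(24+\frac8r\Big)\mathcal L+\Big(110-\frac{20}z-\frac{18}{z^2}\Big)L_r-\Big(30+\frac{44}r+\frac{14}{r^2}\Big)L_z-\frac{34}r-\frac{619}3-\frac{18}z,\\
z\sigma_V^A={}&\Big(\frac{16}{3z}-\frac8r\Big)\mathcal L+\Big(\frac{32}3-\frac{18}z-\frac4{z^2}-\frac2{z^3}\Big)L_r-\Big(\frac{32}3+\frac{58}{3r}+\frac{14}{r^2}\Big)L_z\\&-\frac{34}r-\frac{88}3+\frac{385}{9z}-\frac2{z^2},\\
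z\sigma_P^l={}&-16L_r+\frac{8z^2}{r^2}L_z+\frac8r+\frac{76}3,\\
z\sigma_V^l={}&\frac{16}{3z}L_r+\frac{8z}{r^2}L_z+\frac8r+\frac{16}3-\frac{52}{9z}.
\end{aligned}\tag2$$

With $t=m^2\tau$, and $n=1$ for $P$ and $n=0$ for $V$, the term in the Borel sum rule is
$$-\overline m\langle\bar qq\rangle\,m^{2n}e^{-t}K_X(t),\qquad K_X(t)=\mathcal F_X(0)+\int_1^\infty dz\,\sigma_X(z)\Big[e^{-tr}-\frac1z\Big].\tag3$$
The order-$\alpha_s$ terms are the known ones [5, 6]. The same functions apply to bottom mesons.

## 3. Working Out the Two-Loop Coefficients

### 3.1 Three identities that shorten the calculation

By the method of projectors [11], the bare coefficient is the forward amplitude of the two currents on a massless quark of zero momentum, traced over spin and colour. Loop corrections to the matrix element of $\bar qq$ are scaleless. Diagrams with both currents on a closed loop cannot flip the chirality of the external quark and drop out.

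From here to the end of Section 3.4, momenta are Euclidean and $m=1$, so $q^2=-z$. I use Feynman gauge, $d=4-2\epsilon$, $\hat k=k_\mu\gamma_\mu$ and ${\rm tr}\,1=1$.

In the operator notation of [12], let $P=-i\partial+A$. Let $\psi$ solve $\hat P\psi=0$ and reduce to a constant at $A=0$. The chirality-flipping part of the heavy propagator is $m_0\mathcal G$, where
$$\mathcal G=[(\hat P+\hat q)^2+m_0^2]^{-1}.$$
With a bar for the average over gluon fields, set
$$F=\overline{\psi^\dagger\mathcal G\psi},\qquad F_{\mu\nu}=\overline{\psi^\dagger\gamma_\mu\mathcal G\gamma_\nu\psi}.$$
Since $m_0\bar q_0q_0$ is finite, $\mathcal F_P=m_0^2F$, and $\mathcal F_V$ is the transverse part of $F_{\mu\nu}$.

1. Put $\phi=(q\cdot P)\psi$ and $\Delta_0=q^2+m_0^2$. Then $\mathcal G\psi=(\psi-2\mathcal G\phi)/\Delta_0$. Apply this on both sides and use $\overline{\psi^\dagger\psi}=1$, $\overline{\psi^\dagger\phi}=0$:
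$$F=\frac1{\Delta_0}+\frac{4W}{\Delta_0^2},\qquad W=\overline{\phi^\dagger\mathcal G\phi}.\tag4$$
Because $\phi=O(A)$, the two-loop heavy-quark self-energy never appears.

2. Since $\hat q\psi=(\hat P+\hat q)\psi$, the longitudinal part of $F_{\mu\nu}$ obeys
$$q^2F_L=1-\mathcal F_P.\tag5$$

3. Let $\mathcal N$ multiply an antisymmetrized product of $j$ Dirac matrices by $j/2$. For even $j$, $\gamma_\mu\Gamma_j\gamma_\mu=(d-2j)\Gamma_j$, so
$$F_{\mu\mu}=dF-4\Theta,\qquad\Theta=\overline{\psi^\dagger(\mathcal N\mathcal G)\psi}.\tag6$$

It therefore suffices to compute $W$ and $\Theta$. For loop momenta $k,K$ and $p=q+k$, define
$$a=k^2,\quad b=K^2,\quad c=(K-k)^2,\quad D=p^2+1,\quad E=(q+K)^2+1,\quad\Delta=-r,$$
$$x=q\cdot k,\quad y=q\cdot K,\quad w=k\cdot K,\quad\rho=x/a,\quad\omega=w/a.$$
On the light line,
$$\psi(k)=-\hat k^{-1}(\hat A\psi)(k),\qquad\phi(k)=u_\beta(k)(A_\beta\psi)(k),\qquad u_\beta(k)=q_\beta-\rho\,\hat k\gamma_\beta .$$
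The heavy line has a one-gluon vertex $-V_\alpha$ and a seagull $-\gamma_\alpha\gamma_\beta$, where
$$V_\alpha(k,K)=(2q+k+K)_\alpha+\tfrac12[\gamma_\alpha,\hat K-\hat k].$$
Three ordered gluons of momenta $-k,\ k-K,\ K$ give $C_F(C_A/2)\Gamma_{\alpha\beta\gamma}/(abc)$, with
$$\Gamma_{\alpha\beta\gamma}=\delta_{\alpha\beta}(2k-K)_\gamma+\delta_{\beta\gamma}(2K-k)_\alpha-\delta_{\gamma\alpha}(k+K)_\beta .$$
The coefficient of $C_FC_A/2$ is the sum of the three-gluon diagrams, the gluon self-energy, and the abelian diagrams whose gluons do not cross.

### 3.2 The integrals

Only imaginary parts at $z>1$ are needed, because Section 3.5 recovers the rest. Write $\kappa=1/\epsilon$ and $\int_k=e^{\epsilon\gamma_E}\int d^dk/\pi^{d/2}$. The one-loop functions are
$$\int_k\frac{(1,\ k_\mu,\ \rho)}{aD}=(B,\ -q_\mu B',\ \dot B),\qquad G=\int_K\frac1{bc}=\kappa+2-\ln a,\qquad T=\int_K\frac1E=-\kappa-1 .$$
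They satisfy
$${\rm Re}\,B=\kappa+2-vL_r,\qquad{\rm Re}\,\dot B=-1-L_r/z,\qquad B'=(rB-T)/2z .$$
A subscript $p$ means that $q$ is replaced by $p$. I also use $\eta=(d-2)B'-(d-4)B$.

Write ${\rm Im}\,B=\pi v\,n_\epsilon$, where $n_\epsilon=1+O(\epsilon)$, and define
$$\mathcal DY=\frac{z\,{\rm Im}\,Y}{\pi n_\epsilon},\qquad\{f\}=\mathcal D\!\int_k\frac f{aD},\qquad\langle N\rangle=\mathcal D\!\int_k\!\int_K\frac N{abcDE}.$$
The common factor $n_\epsilon$ is irrelevant once the poles cancel. Feynman parameters give, up to the measure factor $e^{\epsilon\gamma_E}$,
$$\frac1\pi{\rm Im}\int_k\frac1{a^\nu D}=\frac{z^{d/2-\nu-1}}{\Gamma(\nu)\Gamma(d/2-\nu)}\int_0^vd\xi\,(1-\xi)^{\nu-1}[\xi(v-\xi)]^{d/2-\nu-1}.$$
Inserting $\rho$ acts on this as $z\partial_z/\nu$. Hence
$$\{1\}=\mathcal DB=r,\qquad\{\rho\}=\mathcal D\dot B=1-\epsilon(r+2),$$
$$\{\ln a\}=2rL_r-zL_z-r,\qquad\{\rho\ln a\}=2L_r+z,\qquad\{a\ln a\}=zL_z-\tfrac12r(r+2).$$
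Factors of $x$ are removed by $2x=D+r-a$. Products of one-loop functions follow from $\mathcal D(YY')={\rm Re}\,Y\,\mathcal DY'+{\rm Re}\,Y'\,\mathcal DY$.

For functions of $p^2$, use spectral representations in $1/(p^2+s)$. Each value of $s$ contributes $z-s$ to $\{1\}$ and $s$ to $\{\rho\}$. The spectral functions for $s\ge1$ are
$$\frac{B_p}D:\ (\kappa+2)\delta(s-1)-\frac1s,\qquad\frac{B_p'}D:\ \frac{\kappa+1}2\delta(s-1)+\frac{1-s}{2s^2},\qquad\frac{\ln D}{p^2D}:\ \frac1s-\frac1{(s-1)_+}.$$
This gives Table 1.

**Table 1.** Integrals with a one-loop insertion.

| $f$ | $\{fG\}=\langle fE\rangle$ | $\{fB_p\}=\langle fb\rangle$ |
|---|---|---|
| $1$ | $r(\kappa+3-2L_r)+zL_z$ | $r(\kappa+3)-zL_z$ |
| $\rho$ | $\kappa-2L_r-2r-1$ | $\kappa-2r$ |
| $x$ | $\frac{r^2}2(\kappa-2L_r)+\frac{z^2}2L_z+\frac{5r^2-2r}4$ | $\frac{r^2}2\kappa-\frac{z^2}2L_z+\frac{7r^2+2r}4$ |
| $\rho x$ | $\frac{r(2-r)}4(\kappa-2L_r)-\frac{z^2}4L_z-\frac{13r^2+2r}8$ | $\frac{r(2-r)}4\kappa+\frac{z^2}4L_z-\frac{13r^2+2r}8$ |

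Three integrals keep all five denominators. They are finite and follow from integration by parts [13].

- The identity for $\partial_k\cdot k$ gives $\Delta\langle1/D\rangle=\langle a/D\rangle=\{\ln D/p^2\}=zL_z-rL_r$. Dimensional analysis gives $z\partial_z\langle1\rangle=2\langle1/D\rangle$. Since $\langle1\rangle$ vanishes as $z\to\infty$, we get $\langle1\rangle=2\mathcal L$. This function also occurs in the two-loop heavy-light correlator [14].
- Routing $q$ through the massless lines and differentiating gives $\langle\rho\rangle=\frac12z^2\partial_z(\langle1\rangle/z)=-\mathcal L+L_r-zL_z/r$.
- The triangle rule gives $\langle(b-c)/a\rangle=\langle(c-E)/D\rangle=\mathcal D\int_k(B-G)/(aD^2)=2L_r/z$. This fixes $\langle\omega\rangle$.

All other numerators reduce through $2y=E+r-b$, $2w=a+b-c$ and the symmetry $k\leftrightarrow K$. The inner integrals needed are
$$\int_K\frac{K_\mu}{cE}=k_\mu B_p-p_\mu B'_p,\qquad\int_K\frac{K_\mu}{bc}=\frac G2k_\mu,$$
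$$\int_K\frac{(1,\ K_\mu,\ K_\mu K_\nu)}{b^2c}=G\Big(\frac{3-d}a,\ \frac{\epsilon k_\mu}a,\ \frac{\delta_{\mu\nu}}4+\frac{\epsilon k_\mu k_\nu}{2a}\Big).$$
For example, $2\langle xy\rangle=\{xG\}-\{xB_p\}+r\langle y\rangle$. Table 2 lists the results. In addition,
$$\langle\omega E\rangle=\tfrac12\{G\},\qquad\langle\omega D\rangle=r,\qquad\langle c/a\rangle=\mathcal D[B(2\dot B+B)]/r .$$

**Table 2.** Coefficients in $\langle N\rangle$.

| $N$ | $\kappa$ | $\mathcal L$ | $L_r$ | $zL_z$ | $1$ |
|---|---|---|---|---|---|
| $y$ | 0 | $r$ | $-r$ | 1 | 0 |
| $w$ | 0 | 0 | $rv$ | $-1$ | $r$ |
| $\omega$ | 0 | 1 | $1/z$ | 0 | 0 |
| $\rho w$ | 0 | $\frac r2$ | $v-\frac r2$ | $\frac12$ | 0 |
| $w\omega$ | $\frac r4$ | 0 | $\frac{rv^2}2$ | $-\frac34$ | $\frac{7r-2rv}4$ |
| $xy$ | 0 | $\frac{r^2}2$ | $-r^2$ | $\frac{2r+1}2$ | $-\frac{r^2+2r}4$ |
| $y^2$ | $-\frac{rz}4$ | $\frac{r^2}2$ | $-\frac{3r^2}4$ | $\frac{2r+1}2$ | $-\frac{7r^2+6r}8$ |
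| $\rho x^2$ | 0 | $-\frac{3r^2}4$ | $\frac{9r^2+2r}8$ | $-\frac{9r+3}8$ | $\frac{3r}8$ |
| $\rho xy$ | 0 | $-\frac{r^2}2$ | $\frac{3r^2-2r}4$ | $-\frac{3r+1}4$ | $\frac r4$ |
| $\rho y^2$ | $-\frac z4$ | $-\frac{r^2}4$ | $\frac{3r(r-2)}8$ | $-\frac{3r+1}8$ | $\frac{4r^2+r+2}8$ |
| $\rho wx$ | 0 | $\frac{r^2}4$ | $\frac{2rv(2-r)-3r^2}8$ | $\frac{5r+3}8$ | $-\frac{2r^2+3r}8$ |
| $\rho wy$ | $\frac{r(2-r)}{16}$ | $\frac{r^2}4$ | $-\frac{r^2v}2$ | $\frac{9r+5}{16}$ | $-\frac{17r^2+14r}{32}$ |
| $\rho yb$ | $\frac{4+6r-r^2}8$ | 0 | 0 | $\frac z8$ | $-\frac{29r^2+14r+8}{16}$ |

### 3.3 The pseudoscalar channel

At one loop, $\mathcal DW=C_Fh\{U\}$, where
$$U=u_\beta^\dagger u_\beta=q^2+(d-2)\rho x,\qquad\{U\}=-\tfrac32r^2-\epsilon(\tfrac12r^2+3r).$$
The one-loop self-energy in $\mathcal G$ is $S(p)=2(D-2)B_p+(d-2)T$. Its on-shell value $S_0=-6\kappa-8$ fixes $m_0^2=1+C_FhS_0$.

At two loops, the coefficient of $h^2C_FC_A/2$ in $\mathcal D(m_0^2\Delta^2W/\Delta_0^2)$ has five parts.

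**(a) No gluon touches the heavy line.** Put $U'=q^2+d(d-2)\rho x$. The insertions, in units of $G$, are:

- light-quark self-energy: $-U'$;
- exchange between the two soft lines: $-d(d-3)U$;
- three-gluon vertex: $\frac32U'-4\epsilon U$;
- gluon self-energy: $\frac{3d-2}{d-1}U$.

By Table 1 they add up to
$$\tfrac12r(3-r)(\kappa-2L_r)-\tfrac12z^2L_z-12r^2-\tfrac52r .$$

**(b) One gluon touches the heavy line.** The nested abelian diagram, its mirror image and the three-gluon diagram give $\langle N_P\rangle$, with $V=V(k,K)$ and
$$N_P=2\,{\rm tr}\Big[\Big(\frac ba(\hat k\hat q-dx)-2(y-\rho\hat K\hat k)\Big)V_\alpha u_\alpha(K)\Big]+{\rm tr}\big[u_\beta^\dagger(k)\,(k+K)_\alpha V_\alpha\,u_\beta(K)\big].$$
Take the traces, use $k\leftrightarrow K$, and drop the term $4(d-4)\rho wy^2/b$, whose integral is finite:
$$\begin{aligned}N_P={}&q^2\big[-4y+2w+8\rho w-4(d-1)\rho b+2\omega(E+r)\big]+6(d-2)xy+2(d-1)y^2\\&+\rho\big[4x^2+4xy+4(d-2)(y^2-wx)-2(d^2-3d+4)wy-2(d-3)xb+2d(d-2)yb\big].\end{aligned}$$
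The tables then give
$$(18+\tfrac{33}2r-3r^2)\kappa-2r(3r+1)\mathcal L+(14r^2v-7r^2-15r)L_r-4rzL_z-\tfrac{187}4r^2-58r-24 .$$

**(c) Heavy-quark self-energy with its mass counterterm.** Since $(S-S_0)/D=2B_p+4\ln D/p^2$, this part is
$$\{U(S-S_0)/D\}=-3r^2(\kappa-2L_r)-3z^2L_z-\tfrac{23}2r^2-3r .$$

**(d) Two successive loops.** The one-loop blocks are
$$\int_K\frac{V_\alpha(0,K)u_\alpha}{bE}=(d-1)q^2B,\qquad\int_K\frac{\gamma_\alpha u_\alpha}{bE}=\frac{d-1}2\eta\,\hat q .$$
Joined by a heavy propagator or by the seagull, they give
$$(d-1)^2\mathcal D\Big[\frac{q^4B^2}\Delta-\frac{q^2\eta^2}4\Big]=(\tfrac92r^2-18z^2)\kappa+(18rz-\tfrac92r^2v^2)L_r-12z^2+\tfrac{15}2r^2+9r+\tfrac92r^2v .$$

**(e) Counterterms for $m_0^2/\Delta_0^2$ and the coupling.**
$$\big[S_0(1+2/r)-\tfrac{22}3\kappa\big]\{U\}=(20r^2+18r)\kappa+\tfrac{56}3r^2+70r+36 .$$

The poles cancel, and the sum is
$$\mathcal W^A=-2r(3r+1)\mathcal L+r^2(18+14v-\tfrac92v^2)L_r-z(4r+\tfrac72z)L_z-\tfrac{17}2r+r^2(\tfrac92v-\tfrac{673}{12}).$$
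Light-quark loops enter only through the gluon self-energy and the coupling. Keep those two terms, with $\frac{3d-2}{d-1}\to-\frac{2(d-2)}{d-1}$ and $\frac{22}3\to-\frac43$:
$$\mathcal W^l=-4r^2L_r+2z^2L_z+\tfrac{19}3r^2+2r .$$
By (4), $z\sigma_P=4\mathcal W/r^2$. This is the pseudoscalar part of (2).

### 3.4 The vector channel

A heavy line carrying only a self-energy is a Dirac scalar and does not contribute to $\Theta$. At one loop, $\theta\equiv\frac\Delta2\mathcal D\Theta=C_Fh(d-1)r$. The coefficient $\theta^A$ has six parts, with mirror images included.

**(a) Massless corrections to the one-loop diagram.** Relative to that diagram, the quark self-energy, three-gluon vertex and gluon self-energy insert $-\frac{d-2}2G$, $(d-1)G$ and $\frac{3d-2}{d-1}G$. This gives
$$\big[\tfrac12d(d-1)+3d-2\big]\{G\}=16r\kappa-32rL_r+16zL_z+35r .$$

**(b) Two gluons on the heavy line, one light line free.** The nested and three-gluon diagrams give $\langle N_V\rangle$, where
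$$N_V={\rm tr}\Big[\mathcal N\big(V_\alpha(0,k)V_\beta(k,K)-D\gamma_\alpha\gamma_\beta\big)\,\hat K\Big(\frac{\gamma_\beta\hat k\gamma_\alpha}a-\frac{\gamma_\gamma\Gamma_{\alpha\beta\gamma}}b\Big)\Big].$$
Up to $k\leftrightarrow K$,
$$N_V=(d-1)\big[2(y+\rho w+\rho b)-(d-1)w+(d-2)\omega D-3E\big]+(2d^2+2d-5)b-d(d-2)w\omega .$$
Its value is
$$(6+24r)\kappa+9r\mathcal L+(9r+6v-9rv-4rv^2)L_r-20zL_z-4+22r+4rv .$$

**(c) Three gluons on the heavy line.** Each of its two propagators can carry a self-energy, and each can be accompanied by a seagull. These four diagrams give
$$(d-1)\mathcal D\Big[\frac{S(q)-S_0}\Delta B+\dot B\big(2B+(d-2)B'\big)\Big]+(d-1)\Big\{\frac{S(p)-S_0}D-(1+\rho)\big(2B_p+(d-2)B_p'\big)\Big\}$$
$$=(12+9r)\kappa-(12r+36v+12rv+6v^2)L_r+15zL_z+16+18r-6rv .$$

**(d) One vertex correction at each current.** The pseudoscalar, transverse and longitudinal vertex functions are
$$R_P=2\dot B+dB,\qquad R_T=R_P+\eta-4B,\qquad R_L=R_P-(d-1)\eta .$$
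The seagull contribution is $O(\epsilon)$. Thus this part is
$$\tfrac18\mathcal D\big[dR_P^2-(d-1)R_T^2-R_L^2\big]=(6+15r)\kappa-(12v+12rv+6rv^2-3rv^3)L_r-4-4r+\tfrac92rv-3rv^2 .$$

**(e) One gluon on the heavy line, both light lines dressed.** The nested diagrams add $2d(d-1)\langle(b-w)/a\rangle$ to $\mathcal D\Theta$. The finite three-gluon diagram adds
$$-\Big\langle\frac{{\rm tr}[(\mathcal NV_\alpha)\hat K\gamma_\gamma\gamma_\beta\hat k]\,\Gamma_{\beta\alpha\gamma}}{ab}\Big\rangle=18\langle1-\omega\rangle .$$
Using $b=2w-a+c$, their contribution to $\theta$ is
$$-24z\kappa+3r\mathcal L+(45v+24rv)L_r+28z .$$

**(f) Coupling counterterm.** This is $-22r\kappa+\frac{44}3r$.

The sum, and its light-quark analogue, are
$$\theta^A=18r\kappa+12r\mathcal L-r(32+18v+4v^2-3v^3)L_r+11zL_z+36+r(\tfrac{341}3+\tfrac52v-3v^2),$$
$$\theta^l=8rL_r-4zL_z-\tfrac{32}3r .$$
Equation (6), with $F=\mathcal F_P/m_0^2$, gives
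$$\mathcal DF_{\mu\mu}^A=\frac{4d}{r^2}\big[\mathcal W^A-S_0\{U\}\big]+\frac8r\theta^A,\qquad\mathcal DF_{\mu\mu}^l=\frac{16}{r^2}\mathcal W^l+\frac8r\theta^l .$$
The poles $-144\kappa$ and $+144\kappa$ cancel. By (5), $3z\sigma_V=\mathcal DF_{\mu\mu}-\sigma_P$, which completes (2).

### 3.5 From the densities to the full coefficients

Every cut crosses the heavy line, so $\mathcal F_X$ is analytic away from $z\ge1$. Power counting shows that $(1-z)\mathcal F_X$ grows at most logarithmically at infinity. In the pole scheme the same holds at $z=1$, by the standard matching onto heavy-quark effective theory (HQET). One subtraction therefore suffices, and this gives (1).

Since $W$ vanishes at $q=0$, we have $\mathcal F_P(0)=1$. At $q=0$ the tensor $F_{\mu\nu}$ is proportional to $\delta_{\mu\nu}$, so (5) implies
$$\mathcal F_V(0)=\mathcal F_P'(0)=1-\int_1^\infty dz\,\sigma_P\,r/z^2 .$$
With $\xi=1/z$ and harmonic numbers $H_j$, the non-trivial integrals here and below are
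$$\int_0^1\!\mathcal L\,d\xi=\zeta_2,\quad\int_0^1\!\xi\mathcal L\,d\xi=\frac{\zeta_2}2+\frac14,\quad\int_0^1\!\frac{\mathcal L-2\zeta_2}{1-\xi}d\xi=-3\zeta_3,\quad\int_0^1\!\xi^jL_r\,d\xi=-\frac{H_j}{j+1}.$$
They give the value of $\mathcal F_V(0)$ stated in Section 2. ∎

### 3.6 Independent checks

**Threshold.** As $z\to1$, Eq. (1) gives $(1-z)\mathcal F_X\to Z_X+\chi\ln(1-z)$. The triple of $\chi$ is $(0,\,-48-16\zeta_2,\,16)$ in both channels, and
$$Z_P:\ (6,\ \tfrac{529}3+32\zeta_2-24\zeta_3,\ -\tfrac{76}3),\qquad Z_V:\ (2,\ \tfrac{541}9+\tfrac{32}3\zeta_2-24\zeta_3,\ -\tfrac{76}9).$$
HQET requires
$$Z_P=(\overline m/m)\,C_s^2\,\widetilde C,\qquad Z_V=(m/\overline m)\,C_v^2\,\widetilde C .$$
Here $C_{s,v}$ are the matching coefficients of the currents and $\widetilde C$ is the static condensate coefficient. The published values at $\mu=m$ are:

| | $Y^{(1)}$ | $Y^A$ | $Y^l$ |
|---|---|---|---|
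| $\overline m/m$ [15] | $-4$ | $-\frac{2201}{24}-14\zeta_2$ | $\frac{71}6+8\zeta_2$ |
| $C_s$ [16] | $2$ | $\frac{3809}{48}+9\zeta_2-4\zeta_3$ | $-\frac{95}{12}-4\zeta_2$ |
| $C_v$ [16] | $-4$ | $-\frac{9283}{144}-\frac{47}3\zeta_2-4\zeta_3$ | $\frac{445}{36}+4\zeta_2$ |
| $\widetilde C$ [8] | $6$ | $\frac{364}3+28\zeta_2-16\zeta_3$ | $-\frac{64}3$ |

Multiplying them out reproduces $Z_P$ and $Z_V$ exactly, and the logarithm in [8] reproduces $\chi$. None of these numbers entered the derivation. Each $Z_X$ is an integral over the whole cut, so this check tests the densities at all energies.

**High energy.** The one-loop terms give
$$-z\mathcal F_P\to(\overline m^2/m^2)(1+14C_Fh),\qquad-z\mathcal F_V\to1+4C_Fh,$$
with mass and coupling taken at the large spacelike momentum. The renormalization group then requires $z\sigma_P^A\to80L_z-\frac{619}3$ and $z\sigma_V^A\to-\frac{88}3$. Equation (2) has both limits.

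**Size of the omitted terms.** The same references fix the $C_F(C_F-C_A/2)$ parts of $Z_P$ and $Z_V$. For $N_c=n_l=3$ these are $-4\%$ and $+6\%$ of the two-loop terms computed here. This indicates their size but does not bound them.

## 4. Remaining Dependence on Renormalization Scheme and Scale

### 4.1 Issue: convergence in the two mass schemes

Set $N_c=n_l=3$, $a_s=\alpha_s/\pi$ and $\bar t=\overline m^2\tau$. Re-expanding (3) at $\mu=\overline m$ gives
$$-\overline m\langle\bar qq\rangle\,\tau^{-n}(\varphi_0+a_s\varphi_1+a_s^2\varphi_2),\qquad\varphi_i=\bar t^{\,n}e^{-\bar t}k_i,\quad k_0=1 .$$
With $g=e^{\bar t}E_1(\bar t)$, $J_X=K_X^A+K_X^l$ and $\delta_2=\frac{639}4+12\zeta_2$, the coefficients are
$$3k_1^P=14-8\bar t-6g,\qquad8k_2^P=J_P(\bar t)+\delta_2(1-\bar t)+96-112\bar t+32\bar t^2-48g,$$
$$3k_1^V=4-8\bar t-2\bar tg,\qquad8k_2^V=J_V(\bar t)-\delta_2\bar t+32\bar t^2-16\bar t(1+g).$$

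I evaluated $J_X$ by the trapezoidal rule in $\ln r$, with nodes $r=2^j$. The same rule reproduces the exact constants $Z_X^A+Z_X^l$ to about 0.01.

Take $\tau=0.308\ {\rm GeV}^{-2}$, in the middle of the window of [2], together with that paper's masses $\overline m(\overline m)=1.275$ GeV and $m=1.699$ GeV. The series are:

| | $\overline{\rm MS}$ mass | pole mass |
|---|---|---|
| $P$ | $1+1.49a_s+7.3a_s^2$ | $1+0.71a_s+5.0a_s^2$ |
| $V$ | $1-0.31a_s+0.4a_s^2$ | $1+0.95a_s+15.0a_s^2$ |

In the vector channel, the preference for the $\overline{\rm MS}$ mass found in [2] extends clearly to this order. In the pseudoscalar channel it does not: the $\overline{\rm MS}$ series receives an 11% two-loop correction and converges more slowly than the pole series.

### 4.2 Issue: variation with the renormalization scale

Let $L=\ln[\mu^2/\overline m^2(\mu)]$, $\partial=\bar t\,d/d\bar t$ and $b_0=25/12$. Four-flavour running gives
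$$\varphi_1\to\varphi_1+2L\,\partial\varphi_0,$$
$$\varphi_2\to\varphi_2+L\big(b_0\varphi_1+2\partial\varphi_1+\tfrac{119}{36}\partial\varphi_0\big)+L^2\big(b_0\partial\varphi_0+2\partial^2\varphi_0\big)\equiv\varphi_0c_2 .$$
These logarithms are exact in colour.

**Table 3.** The condensate term at $\tau=0.308\ {\rm GeV}^{-2}$ through leading (LO), first (NLO) and second (NNLO) order, divided by its LO value at $\mu=\overline m$.

| | $\mu=1.275$ GeV | 2 GeV | 3 GeV | pole scheme |
|---|---|---|---|---|
| $a_s$ | 0.1245 | 0.0968 | 0.0813 | 0.1051 |
| mass (GeV) | 1.275 | 1.093 | 0.987 | 1.699 |
| $J_P$ | −34.7 | −72.9 | −97.0 | 39.7 |
| $J_V$ | 100.6 | 90.8 | 84.5 | 119.6 |
| $P$, LO | 1 | 0.839 | 0.732 | 1.205 |
| $P$, NLO | 1.185 | 1.084 | 1.002 | 1.295 |
| **$P$, NNLO** | **1.299** | **1.218** | **1.155** | **1.361** |
| $V$, LO | 1 | 1.142 | 1.222 | 0.679 |
| $V$, NLO | 0.962 | 1.053 | 1.119 | 0.746 |
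| **$V$, NNLO** | **0.968** | **1.014** | **1.057** | **0.859** |

## 5. Decay Constants of the Charmed Mesons: Effect of the New Term

Table 3 shows three things about the condensate contribution:

- The gap between the two mass schemes, with $\mu$ equal to the mass in each, falls from 0.22 to 0.11 for vector mesons and from 0.11 to 0.06 for pseudoscalar mesons.
- The variation with $\mu$ falls from 0.16 to 0.09 for vector mesons and from 0.18 to 0.14 for pseudoscalar mesons.
- The pseudoscalar NNLO value at $\mu=\overline m$ lies above all three NLO $\overline{\rm MS}$ values, so this scale variation underestimated the missing order.

To estimate the effect on a decay constant, let a constant threshold $s_0$ readjust so that the dual mass stays equal to the meson mass $M$. Varying $\widetilde\Pi$ and the condition $-\partial_\tau\widetilde\Pi=M^2\widetilde\Pi$, and eliminating $\delta s_0$, gives
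$$\frac{\delta f}f=\frac{(s_0+\partial_\tau)\,\delta\Pi}{2(s_0-M^2)\,\widetilde\Pi},\qquad(s_0+\partial_\tau)\,\delta\Pi=\Big(s_0-\overline m^2+\frac{\partial c_2}{\tau c_2}\Big)\delta\Pi ,\tag7$$
where $\delta\Pi$ is the new term.

I take $\widetilde\Pi$ and $\overline m\langle\bar qq\rangle=-0.0208\ {\rm GeV}^4$ from the central values of [2]. For $D^*$ I use $s_0=5.52\ {\rm GeV}^2$ from [3]. For $D$ I choose $4.88\ {\rm GeV}^2$, which has the same gap above the meson mass. As a test, the first formula in (7) gives 6.3 MeV for the response of $f_{D^*}$ to a 10 MeV change in $|\langle\bar qq\rangle|^{1/3}$; the full fit of [3] gives 6 MeV.

**Table 4.** Estimated shifts from the two-loop condensate term.

| | $\mu=1.275$ GeV | 2 GeV | 3 GeV |
|---|---|---|---|
| $D$: $c_2,\ \partial c_2$ | 7.3, 2.9 | 17.0, −2.4 | 31.8, −7.9 |
| $\delta f_D$ (MeV) | +4.4 | +3.7 | +4.1 |
| $D^*$: $c_2,\ \partial c_2$ | 0.4, −6.6 | −3.7, −11.5 | −7.6, −16.7 |
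| $\delta f_{D^*}$ (MeV) | −4.4 | −8.3 | −10.4 |

Applied at $\mu=2$ GeV to the central values of [2], these shifts give
$$f_D\approx210\ {\rm MeV},\qquad f_{D^*}\approx244\ {\rm MeV},\qquad f_{D^*}/f_D:\ 1.22\to1.16 .$$
Both shifts move towards the lattice results $f_D=212.0(7)$ MeV [17] and $f_{D^*}/f_D=1.078(36)$ [18]. The shift of $f_{D^*}$ also opposes its rise with $\mu$, although it removes only about a tenth of that rise.

Equations (1)–(3) are exact for the stated colour structures. Table 4 is a linear estimate at one Borel parameter, and most of each shift comes from the readjusted threshold. I have not repeated the fit of [2] with $\tau$-dependent thresholds, so I claim no smaller total errors, and the lattice values remain more precise. Equation (3) can be inserted directly into that fit, for $D_s^{(*)}$ as well at leading order in $m_s$.

## References

1. M. A. Shifman, A. I. Vainshtein and V. I. Zakharov, Nucl. Phys. B 147 (1979) 385.
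2. W. Lucha, D. Melikhov and S. Simula, arXiv:1411.0865.
3. W. Lucha, D. Melikhov and S. Simula, Phys. Lett. B 701 (2011) 82; Phys. Lett. B 735 (2014) 12.
4. K. G. Chetyrkin and M. Steinhauser, Eur. Phys. J. C 21 (2001) 319.
5. M. Jamin and B. O. Lange, Phys. Rev. D 65 (2002) 056005.
6. P. Gelhausen, A. Khodjamirian, A. A. Pivovarov and D. Rosenthal, Phys. Rev. D 88 (2013) 014015, and errata.
7. B. Pullin and R. Zwicky, arXiv:2106.13617.
8. K. G. Chetyrkin and A. G. Grozin, Nucl. Phys. B 976 (2022) 115702, Eq. (37).
9. C. T. H. Davies et al., arXiv:1811.04305.
10. J. Hoff and M. Steinhauser, arXiv:1103.1481.
11. S. G. Gorishny, S. A. Larin and F. V. Tkachov, Phys. Lett. B 124 (1983) 217.
12. V. A. Novikov, M. A. Shifman, A. I. Vainshtein and V. I. Zakharov, Fortsch. Phys. 32 (1984) 585.
13. K. G. Chetyrkin and F. V. Tkachov, Nucl. Phys. B 192 (1981) 159.
14. D. J. Broadhurst, Phys. Lett. B 101 (1981) 423.
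15. N. Gray, D. J. Broadhurst, W. Grafe and K. Schilcher, Z. Phys. C 48 (1990) 673.
16. D. J. Broadhurst and A. G. Grozin, Phys. Rev. D 52 (1995) 4082, as quoted in Eqs. (20) and (21) of [4].
17. Flavour Lattice Averaging Group, arXiv:2411.04268.
18. V. Lubicz, A. Melis and S. Simula, Phys. Rev. D 96 (2017) 034524.
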